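\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
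\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title[PT/GV correspondence on local surfaces]
{A short proof of the PT/GV correspondence for irreducible cycles on local surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maulik and Toda that
Gopakumar-Vafa and stable pair invariants agree for irreducible
one-cycles on local surfaces. The critical charts that we need are read
off from the homogeneity of the $d$-critical structure, with no
comparison of obstruction theories. We also reprove the Macdonald formula
for planar curves, on which the theorem rests, by a weak Lefschetz
argument that uses neither the decomposition theorem nor a support
theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
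\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth quasi-projective Calabi-Yau (CY) 3-fold. Gopakumar
and Vafa~\cite{GV} predicted that the curve counts of $X$ are governed by
integers, now called \textit{GV invariants}, which come from the
cohomology of a moduli space of one-dimensional sheaves. Building
on~\cite{HST, KL}, Maulik and Toda~\cite{MT} gave a definition of these
integers. They conjectured that it matches the stable pair theory of
Pandharipande-Thomas (PT)~\cite{PT1} over each point of the Chow variety,
and their main theorem confirms this for irreducible cycles on local
surfaces. The purpose of this paper is to give a shorter and more
elementary proof of that theorem.

\subsection{The local invariants}
Let $\Sh_{\beta}(X)$ be the moduli space of compactly supported
one-dimensional stable sheaves of class $\beta$ and Euler characteristic
one. Taking fundamental cycles gives a proper map
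\begin{align*}
\pi \colon \Sh_{\beta}^{\red}(X) \to \Chow_{\beta}(X).
\end{align*}
The CY form induces a $d$-critical structure $s$ on
$\Sh_{\beta}(X)$~\cite{PTVV, BD, BBJ}. An orientation, i.e.~a square root
of the virtual canonical bundle, then determines a perverse sheaf
$\phi_{\Sh}$ (see Subsection~\ref{subsec:dcrit}).

Fix $\gamma \in \Chow_{\beta}(X)$. A \textit{CY orientation at $\gamma$}
is an orientation over the preimage of a neighborhood of $\gamma$ whose
underlying line bundle is trivial. Using such an orientation, the local
GV invariants are defined in~\cite{MT} by
\begin{align}\label{def:GV}
\sum_{i \in \bZ}\chi(\pH^i(\dR\pi_{\ast}\phi_{\Sh})|_{\gamma})q^i
=\sum_{g\ge 0}n_{g,\gamma}^{\loc}(q^{\frac12}+q^{-\frac12})^{2g}.
\end{align}
A \textit{stable pair} is a compactly supported pure one-dimensional sheaf
$E$ together with a section whose cokernel has finite support. The local
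PT invariant $P_{n,\gamma}^{\loc}$ is the Euler characteristic of the set
of stable pairs with cycle $\gamma$ and $\chi(E)=n$, weighted by the
Behrend function of the moduli space of stable pairs.

\subsection{The correspondence for irreducible cycles}
We prove the following result, which is~\cite[Theorem~1.3]{MT}. As in
that paper, an irreducible one-cycle is the cycle of an integral curve.

\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{intro:thm}
Let $p \colon X=\Tot(K_S) \to S$, where $S$ is a smooth projective
surface satisfying $H^1(\oO_S)=0$. Let $\gamma \in \Chow_{\beta}(X)$ be
such that $p_{\ast}\gamma=[C]$ for an integral curve $C \subset S$. Then
CY orientations at $\gamma$ exist, and for each of them
\begin{align*}
\sum_{n \in \bZ}P_{n,\gamma}^{\loc}q^n
=\sum_{g \ge 0}n_{g,\gamma}^{\loc}(q^{\frac12}+q^{-\frac12})^{2g-2}.
\end{align*}
\end{thm}

The hypothesis $H^1(\oO_S)=0$ is used only to know that the Hilbert
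scheme of $S$ is smooth at $[C]$.

We keep the basic idea of~\cite{MT}: cut out the linear system
$\lvert C \rvert$ by equations $t_1, \ldots, t_r$ in the base of a versal
family, and apply the vanishing cycle functor of $\sum t_iy_i$ to the
Macdonald formula for that family. The work lies in proving the formula,
and in relating its vanishing cycles to the invariants of $X$. We do this
by four short arguments.
\begin{enumerate}
\item The Macdonald formula is a weak Lefschetz theorem for the divisor
$\cC^{[n]} \subset \cC^{[n+1]}$ of subschemes through a marked point
(Proposition~\ref{prop:lef}).
\item The structure $s$ has weight one for the scaling of $K_S$. This
alone forces it to have the form $\sum t_iu_i$ for global functions
$u_i$, and these functions lead to a global critical chart
(Propositions~\ref{prop:normal} and~\ref{prop:chart}).
\item The Chow variety need not be described, because $\pi$ has the same
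fibers as the projection to the base of the chart
(Lemma~\ref{lem:fibers}).
\item The chart for pairs is the pull-back of the chart for sheaves along
the Abel map (Lemma~\ref{lem:pairs}).
\end{enumerate}

\subsection{Previous work}
The proof in~\cite[Sections~4, 5]{MT} quotes the Macdonald formula. It
identifies the moduli spaces on $X$ with dual obstruction
cones~\cite{JT}, compares two obstruction theories for sheaves and again
for pairs, and studies a quotient of the Chow variety by a vector bundle.
The matching of $d$-critical structures is sketched
in~\cite[Remark~5.5]{MT}, using the weight one property together with
cyclic $L_{\infty}$-algebras. It also follows from the later
identification of the derived moduli stack with a shifted cotangent stack
(see~\cite[Theorem~5.1]{Kin}). None of these results is used here.
Recently Zhao~\cite{Zha} treated arbitrary cycles on local del Pezzo
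surfaces, where all compact curves lie in the zero section. That work
also takes the planar Macdonald formula as an input.

The Macdonald formula for integral planar curves is due to
Maulik-Yun~\cite{MY} and Migliorini-Shende~\cite{MS}, who deduce it from
the decomposition theorem and support theorems. Two ingredients of our
proof are known. The smallness of the Hilbert-Chow map of points appears
in~\cite[Lemma~2.9]{MY}, and the relation (\ref{weyl}) is due to
Rennemo~\cite{Ren}, who compares the resulting grading with the perverse
filtration of~\cite{MY, MS}. Our contribution is to combine them with
Artin vanishing, which gives the perverse degrees directly.
Argument (4) adapts ideas from~\cite{PT2}, where the Behrend functions of
pairs and of sheaves are compared. We include proofs of all these
ingredients.

\subsection{Outline of the paper}
Section~\ref{sec:mac} proves the Macdonald formula, and
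Section~\ref{sec:dcrit} gives a normal form for $d$-critical structures
of weight one. These two sections are independent of each other. They are
combined in Section~\ref{sec:local} to prove Theorem~\ref{intro:thm}.

\subsection{Notation and convention}
We work over $\mathbb{C}$, and constructible complexes have coefficients
in $\bQ$. For a smooth variety $Y$ we put $\IC(Y)=\bQ_Y[\dim Y]$. The
following standard facts are used freely (see~\cite{BBD, Dim, Beh}).
\begin{itemize}
\item For the perverse t-structure, $\dR f_{!}$ is left exact if $f$ is
affine (Artin vanishing), and exact if $f$ is finite.
\item A proper map $f \colon Y \to Z$ with $Y$ smooth is
\textit{semismall} if $\dim Y\times_Z Y \le \dim Y$. In this case
$\dR f_{\ast}\IC(Y)$ is perverse.
\item The vanishing cycle functor $\phi_f$, normalized to be t-exact,
commutes with proper push-forward and with Verdier duality. Duality does
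not change the Euler characteristics of stalks.
\item For a function $f$ on a smooth variety $Y$, the Behrend function of
the scheme $\Crit(f)$ at a point $y$ with $f(y)=0$ is
$\chi(\phi_f\IC(Y)|_y)$.
\end{itemize}

\section{Macdonald formula via weak Lefschetz}\label{sec:mac}
In this section, $\cC \to T$ is a flat projective family of integral
curves of arithmetic genus $g$ with planar singularities, over a smooth
connected quasi-projective base. We assume that it is
\textit{locally versal}: at each $t \in T$, it induces a versal
deformation of the multigerm of singularities of $\cC_t$. We refer
to~\cite{GLS} for versal deformations.

\subsection{Hilbert schemes and compactified Jacobians}
Let
\begin{align*}
\pi^{[n]} \colon \cC^{[n]} \to T, \quad \pi_J \colon \oJ \to T
\end{align*}
be the relative Hilbert scheme of $n$ points, and the fine moduli space
of rank one torsion free sheaves with $\chi=1$ on the fibers. Both maps
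are projective, with irreducible fibers of dimensions $n$ and $g$
respectively~\cite{AK, AIK, BGS}. The line bundles form an open subset
$J \subset \oJ$, which is smooth over $T$ and dense in each fiber.

As the curves are Gorenstein, $Z \mapsto (\oO \to I_Z^{\vee})$ identifies
$\cC^{[n]}$ with the moduli space of pairs $(F, \sigma)$, where $F$ is
torsion free of rank one, $\chi(F)=n+1-g$, and $\sigma$ is a non-zero
section (see~\cite[Appendix~B]{PT2}). \'Etale locally on $T$, there is a
section $x$ of $\cC \to T$ through the smooth locus of the fibers. It
defines the Abel map
\begin{align*}
a_n \colon \cC^{[n]} \to \oJ, \quad (F, \sigma) \mapsto F((g-n)x).
\end{align*}
For $n \gg 0$, this is the projectivization of a vector bundle of rank
$n+1-g$.

The smoothness argument in the next lemma follows Shende~\cite{She}.

\begin{lem}\label{lem:small}
The schemes $\cC^{[n]}$ and $\oJ$ are smooth, and the Hilbert-Chow map
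$\cC^{[n]} \to \Sym^n(\cC/T)$ is semismall.
\end{lem}
\begin{proof}
By the Abel map, it is enough to treat $\cC^{[n]}$. The assertions are
analytically local near a zero-cycle on some $\cC_t$, and depend only on
the induced deformation of the multigerm of $\cC_t$ along its support.
They are insensitive to smooth base change, so we may replace this
deformation by any other versal one. By finite determinacy, the multigerm
lies on an algebraic curve in $\bA^2$. We use the deformation given by
the space $V$ of all polynomials of degree at most $k$, for $k \gg 0$.

A subscheme of length $n$ imposes $n$ independent conditions on $V$. So
the relative Hilbert scheme is a vector bundle of rank $\dim V-n$ over
the smooth $2n$-dimensional variety $\Hilb^n(\bA^2)$~\cite{Fog}. Hence it
is smooth of dimension $\dim V+n$. Its fiber square over the relative
symmetric power is contained in the pull-back of this bundle to
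\begin{align*}
\Hilb^n(\bA^2) \times_{\Sym^n(\bA^2)} \Hilb^n(\bA^2).
\end{align*}
The latter has dimension $2n$ by~\cite{Bri}, so the fiber square has
dimension at most $\dim V+n$.
\end{proof}

\subsection{Adding a point}
For the rest of this section we assume that the section $x$ exists. Set
\begin{align*}
A_n=\dR\pi^{[n]}_{\ast}\bQ[\dim T], \quad
B=\dR\pi_{J\ast}\bQ[\dim T].
\end{align*}
The map $Z \mapsto Z+x$ embeds $\cC^{[n]}$ in $\cC^{[n+1]}$ as the
divisor of subschemes meeting $x$. Let $\rho_n \colon A_{n+1} \to A_n$ be
the restriction to this divisor.

\begin{prop}\label{prop:lef}
The map $\pH^i(\rho_n)$ is an isomorphism for $i \le n$.
\end{prop}
\begin{proof}
We first prove injectivity. The complement of the divisor is the Hilbert
scheme of $\cC^{\circ}=\cC \setminus x$. Its projection $\pi^{\circ}$ to
$T$ factors as
\begin{align*}
(\cC^{\circ})^{[n+1]} \to \Sym^{n+1}(\cC^{\circ}/T) \to T.
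\end{align*}
The first map is proper and semismall by Lemma~\ref{lem:small}. The
second is affine, since $x$ is relatively ample. By Artin vanishing,
$\dR\pi^{\circ}_{!}\bQ[\dim T]$ lies in perverse degrees $\ge n+1$.
Injectivity for $i \le n$ now follows from the triangle
\begin{align*}
\dR\pi^{\circ}_{!}\bQ[\dim T] \to A_{n+1} \to A_n.
\end{align*}

Next we show that $\rho_n$ has a right inverse. As the Hilbert schemes
are smooth, a cycle of dimension $\dim \cC^{[m]}$ on
$\cC^{[n]}\times_T\cC^{[m]}$ acts as a morphism $A_n \to A_m$, and
composition is given by convolution~\cite[Section~8.6]{CG}. Let
$\tau_n \colon A_n \to A_{n+1}$ be the action of
\begin{align*}
\Gamma_n=\overline{\{(Z, Z \sqcup \{y\}) : y \notin Z\}}
\subset \cC^{[n]}\times_T\cC^{[n+1]}.
\end{align*}
Then $\rho_n\tau_n$ is the action of the divisor cut out on $\Gamma_n$ by
the condition $x \in Z'$. Let $(Z, Z')$ be a point of this divisor, and
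let $y$ be the point at which $Z'$ exceeds $Z$. If $y=x$, then $Z'=Z+x$.
If $y \neq x$, the two subschemes of each nearby pair in $\Gamma_n$ agree
on a fixed disc around $x$. Deleting a common point tending to $x$ from a
sequence of general pairs shows that $(Z-x, Z'-x) \in \Gamma_{n-1}$.

So the divisor has two components, the diagonal and a copy of
$\Gamma_{n-1}$. Both have multiplicity one, because at their general
points $Z'$ is reduced and $\Gamma_n \to \cC^{[n+1]}$ is \'etale.
Therefore
\begin{align}\label{weyl}
\rho_0\tau_0=\id, \quad \rho_n\tau_n=\id+\tau_{n-1}\rho_{n-1}.
\end{align}
If a polynomial $Q(z)$ annihilates $\rho_{n-1}\tau_{n-1}$, then $zQ(z)$
annihilates $\tau_{n-1}\rho_{n-1}$. By induction, $\rho_n\tau_n$ is
annihilated by $(z-1)(z-2)\cdots(z-n-1)$, so it is invertible.
\end{proof}

\subsection{The formula}
We obtain the formula of~\cite{MY, MS} in the form that we need.

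\begin{thm}\label{thm:mac}
Let $\epsilon \colon K_0(D^b_c(T)) \to \bZ$ be a homomorphism which is
invariant under Verdier duality. Then
\begin{align*}
\sum_{n \ge 0}\epsilon(\dR\pi^{[n]}_{\ast}\IC(\cC^{[n]}))q^{n+1-g}
=\frac{q}{(1+q)^2}\sum_{i \in \bZ}
\epsilon(\pH^i(\dR\pi_{J\ast}\IC(\oJ)))q^i.
\end{align*}
\end{thm}
\begin{proof}
For $m \gg 0$ the Abel map gives $A_m \cong \bigoplus_{k=0}^{m-g}B[-2k]$.
So Proposition~\ref{prop:lef} yields
\begin{align*}
\pH^i(A_n) \cong \bigoplus_{k \ge 0}\pH^{i-2k}(B), \quad i \le n.
\end{align*}
The case $n=0$ shows that $\pH^j(B)=0$ for $j<0$. Since $A_n[n]$ is
self-dual, $\pH^{2n-i}(A_n)$ is dual to $\pH^i(A_n)$. Thus $\pH^j(B)$ or
its dual occurs in $A_n$ once in each of the degrees
$j, j+2, \ldots, 2n-j$, and
\begin{align*}
\epsilon(A_n[n])=\sum_{j=0}^n(-1)^{n-j}(n-j+1)\,\epsilon(\pH^j(B)).
\end{align*}
Multiply by $q^{n+1-g}$ and sum over $n$, noting that
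$B[g]=\dR\pi_{J\ast}\IC(\oJ)$.
\end{proof}

\section{$d$-critical structures of weight one}\label{sec:dcrit}
In this section, we show that a $d$-critical structure of weight one on a
linear cone over a complete intersection has a normal form. This is an
analogue of the classical fact that a symplectic form of weight one on a
vector bundle makes it a cotangent bundle.

\subsection{$d$-critical schemes}\label{subsec:dcrit}
We recall what we need from~\cite[Section~2]{Joy}. A $d$-critical
structure $s$ on a scheme $N$ gives, for each local closed embedding of
$N$ in a smooth variety $A$ with ideal $I_N$, a section of
$\oO_A/I_N^2$. These sections are compatible with maps between
embeddings. Any function $f$ which represents the section satisfies
$N \subset \Crit(f)$ as schemes. If equality holds, $(A, f)$ is called a
\textit{chart}. We use the following criterion.

\begin{prop}\emph{(\cite[Proposition~2.7]{Joy})}\label{prop:joyce}
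If $f$ represents $s$ and $T_zN=T_zA$ at a point $z \in N$, then $(A, f)$
is a chart in a Zariski neighborhood of $z$.
\end{prop}

On a chart, the virtual canonical bundle is identified with
$K_A^{\otimes 2}|_{N^{\red}}$. For an orientation $K^{1/2}$, the perverse
sheaf of~\cite[Theorem~6.9]{BBDJS} is
\begin{align}\label{phi:chart}
\phi_f\IC(A) \otimes \lL.
\end{align}
Here $\lL$ is the rank one local system attached to the double cover
of square roots of the isomorphism
$(K^{1/2})^{\otimes 2} \cong K_A^{\otimes 2}|_{N^{\red}}$.

\subsection{The normal form}
Let $Y$ be a smooth quasi-projective variety, and let $M \subset Y$ be a
subscheme of codimension $r$ with ideal $I=(t_1, \ldots, t_r)$. For a
coherent sheaf $\gG$ on $M$, consider
\begin{align*}
\pr \colon N=\Spec_M\Sym\gG \to M.
\end{align*}
The fibers $N_m$ are vector spaces, and sections of $\gG$ are fiberwise
linear functions on $N$. A $d$-critical structure $s$ on $N$ has
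\textit{weight one} if scaling the fibers by
$\lambda \in \mathbb{C}^{\ast}$ pulls $s$ back to $\lambda s$.

\begin{prop}\label{prop:normal}
If $s$ has weight one, there are $u_1, \ldots, u_r \in \Gamma(M, \gG)$
with the following property. Let $m \in M$, and let $v_1, \ldots, v_d$ be
sections of $\gG$ near $m$ which restrict to linear coordinates on
\begin{align*}
V_m=\{u_1=\cdots=u_r=0\} \subset N_m.
\end{align*}
Then over a neighborhood of $m$ in $Y$, the map and function
\begin{align*}
(\pr, u, v) \colon N \to Y \times \bA^r \times \bA^d, \quad
f=\sum_{i=1}^r t_iy_i
\end{align*}
form a chart for $s$, where $y_i$ are the coordinates of $\bA^r$. In
particular $\dim V_m$ is locally constant, and $V_m=N_m$ if the $dt_i$
are independent at $m$.
\end{prop}
\begin{proof}
Write $\gG=\eE/\rR$ for a vector bundle $\eE$ on $Y$. The ideal of $N$ in
$\Spec_Y\Sym\eE$ is graded, with pieces $I$ and $\rR$ in degrees zero and
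one. Having weight one, $s$ is given by a section of $\eE/I\rR$. Its
derivatives along the fibers vanish on $N$, so it lies in
\begin{align*}
I\eE/I\rR=(I/I^2) \otimes \gG=\bigoplus_{i=1}^r t_i \otimes \gG.
\end{align*}
We define $u_i$ by $s=\sum t_i \otimes u_i$. Any other embedding of $N$,
over $Y$, in a smooth variety maps locally to $\Spec_Y\Sym\eE$. So in
every such embedding, $s$ is represented by $\sum t_i\widetilde{u}_i$,
where $\widetilde{u}_i$ are arbitrary lifts of $u_i$. Differentiating
gives $\sum u_i\,dt_i=0$ in $\Omega_Y|_N$.

Now fix $m$. After a constant linear change of the $t_i$, we may assume
that $dt_1, \ldots, dt_e$ are independent at $m$ and that the others
vanish at $m$. Then $u_1, \ldots, u_e$ vanish on $N_m$. The subscheme
$Y'=\{t_1=\cdots=t_e=0\}$ is smooth near $m$, and $T_mY'=T_mM$.

Let $z_1, \ldots, z_l$ be sections of $\gG$ which are linear coordinates
on $N_m$. Near $m$ they embed $N$ in $Y' \times \bA^l$, with equal
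tangent spaces at $(m, 0)$. Choose lifts
$\widetilde{u}_i=\sum_j c_{ij}z_j$ with $c_{ij} \in \oO_{Y'}$. By
Proposition~\ref{prop:joyce},
\begin{align}\label{minimal}
N=\Crit(f'), \quad f'=\sum_{i>e}t_i\widetilde{u}_i
\end{align}
near $(m, 0)$. Both sides are cones, so this holds over a neighborhood of
$m$. In degree zero, (\ref{minimal}) says that the functions
$\sum_{i>e}c_{ij}t_i$ generate the ideal of $M$ in $Y'$. This ideal is
minimally generated by $t_{e+1}, \ldots, t_r$, so the matrix
$(c_{ij}(m))_{i>e}$ has rank $r-e$. In other words,
$u_{e+1}, \ldots, u_r$ are independent on $N_m$.

We may therefore take $u_{e+1}, \ldots, u_r, v_1, \ldots, v_d$ as the
$z_j$, and then (\ref{minimal}) holds with $f'=\sum_{i>e}t_iy_i$. It
follows that $(\pr, u, v)$ is also a closed embedding. In this embedding
$f$ represents $s$, so $N$ maps into
\begin{align*}
\Crit(f)=\Big\{t_1=\cdots=t_r=0, \ \sum y_i\,dt_i=0\Big\}.
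\end{align*}
These equations imply those of $\Crit(f')$, and they express
$y_1, \ldots, y_e$ in terms of the other coordinates. So forgetting
$y_1, \ldots, y_e$ gives closed embeddings
$N \hookrightarrow \Crit(f) \hookrightarrow \Crit(f')$. Their composition
is an isomorphism, hence $N=\Crit(f)$. The last two assertions are
visible from the equations of $\Crit(f)$.
\end{proof}

\section{PT/GV formula for local surfaces}\label{sec:local}
In this section, we prove Theorem~\ref{intro:thm}, and keep its notation.
From now on $g$ is the arithmetic genus of $C$.

\subsection{Moduli spaces of sheaves}
We obtain a versal family from a projective embedding, as
in~\cite[Lemma~4.2]{MT}. Embed $S$ in a projective space $\bP$ so that
$H^1(\oO_C(1))=0$. Then $H^1(T_{\bP}|_C)=0$ by the Euler sequence. The
cokernel of $T_{\bP}|_C \to N_{C/\bP}$ is the finitely supported sheaf
$T^1_C$ of first order deformations of the singularities. Hence
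$H^1(N_{C/\bP})=0$, and $H^0(N_{C/\bP})$ surjects onto $H^0(T^1_C)$.

Since versality is an open condition, a neighborhood $T$ of $0=[C]$ in
$\Hilb(\bP)$ satisfies the assumptions of Section~\ref{sec:mac}. We
shrink $T$ around $0$ whenever necessary. As $H^1(\oO_S)=0$, the closed
subscheme $H=T \cap \Hilb(S)$ is an open subset of $\lvert C \rvert$. So
it is smooth, and is cut out by functions $t_1, \ldots, t_r$ with
independent differentials. The same functions cut out the subscheme
\begin{align*}
M=\pi_J^{-1}(H) \subset \oJ
\end{align*}
of codimension $r$.

The scheme $M$ is the moduli space of pure sheaves on $S$ with $\chi=1$
and cycle in $H$. Indeed, a flat family of such sheaves has a two-term
locally free resolution, whose determinant defines a flat family of
curves supporting it. If the sheaves were given on a family of curves in
$H$, the determinant returns that family, because it does so on the
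fiberwise dense locus where the sheaves are invertible.

Let $N \subset \Sh_{\beta}(X)$ be the open subscheme of sheaves $E$ such
that $p_{\ast}E$ has cycle in $H$. It is a union of fibers of the proper
map $\pi$, so it is the preimage of an open neighborhood $U$ of $\gamma$.
A compactly supported sheaf $E$ on $X$ is the same as a sheaf
$F=p_{\ast}E$ on $S$ with a map $\theta \colon F \to F \otimes K_S$. For
irreducible cycles, stability just means purity. Hence
by~\cite[7.7.8]{EGA}, there is a coherent sheaf $\gG$ on $M$ with
\begin{align*}
N=\Spec_M\Sym\gG, \quad N_F=\Hom(F, F \otimes K_S).
\end{align*}

The following is all that we need to know about the construction of $s$.

\begin{lem}\label{lem:weight}
The $d$-critical structure $s$ on $N$ has weight one.
\end{lem}
\begin{proof}
The structure $s=s_{\omega}$ is natural in the pair $(X, \omega)$, where
$\omega$ is the CY form, and it satisfies
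$s_{\lambda\omega}=\lambda s_{\omega}$. Indeed, the shifted symplectic
form of~\cite{PTVV, BD} is linear in $\omega$, and multiplying it by
$\lambda$ multiplies the potential of each Darboux chart of~\cite{BBJ} by
$\lambda$. Scaling the fibers of $p$ by $\lambda$ multiplies both
$\omega$ and $\theta$ by $\lambda$, so the lemma follows.
\end{proof}

\subsection{A global chart}
Put $d=h^0(K_S|_C)$, and set
\begin{align*}
W=T \times \bA^{r+d}, \quad
w=\sum_{i=1}^r t_iy_i \colon W \to \bA^1.
\end{align*}
Let $f$ and $f^{[n]}$ be the pull-backs of $w$ to $\oJ \times \bA^{r+d}$
and $\cC^{[n]} \times \bA^{r+d}$.

\begin{prop}\label{prop:chart}
After shrinking $T$, there is an isomorphism $N \cong \Crit(f)$ over
$\oJ$ which is a chart for $s$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:weight},
Proposition~\ref{prop:normal} applies with $Y=\oJ$. We claim that
\begin{align}\label{VF}
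V_F=H^0(K_S|_C) \cdot \id_F
\end{align}
for every $F$ in the central fiber $\oJ_0$. If $F$ is a line bundle, then
$\pi_J$ is smooth at $F$, so the $dt_i$ are independent and
$V_F=N_F=H^0(K_S|_C)$. Since line bundles are dense, $u$ vanishes on all
of $\oJ_0 \times H^0(K_S|_C)$. As $\dim V_F$ is constant on $\oJ_0$,
the claim follows.

Choose a curve $D \subset S$ which meets $C$ transversally at smooth
points, with $D \cdot C>K_S \cdot C$. Then $H^0(K_S|_C)$ injects into
$H^0(K_S|_{C \cap D})$. For $t \in H$ near $0$, the spaces
$H^0(K_S|_{\cC_t \cap D})$ form a trivial vector bundle. The universal
sheaf is invertible along $\cC_t \cap D$, so restricting $\theta$ defines
a fiberwise linear map from $N$ to this bundle. Choose $d$ of its
components $v_1, \ldots, v_d \in \Gamma(M, \gG)$ which are coordinates on
$H^0(K_S|_C)$.

By (\ref{VF}) and Proposition~\ref{prop:normal}, $(\pr, u, v)$ is a chart
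over a neighborhood of $\oJ_0$. Since $\pi_J$ is proper, this
neighborhood is all of $\oJ$ after shrinking $T$.
\end{proof}

\subsection{Hilbert-Chow map and GV invariants}
Let $b \colon N \to W$ be the proper map obtained by restricting
$\pi_J \times \id$.

\begin{lem}\label{lem:fibers}
The maps $\pi \colon N^{\red} \to U$ and $b \colon N \to W$ have the same
non-empty fibers, and these are connected.
\end{lem}
\begin{proof}
Since $p$ contracts no compact curve, a fiber of $\pi$ consists of the
rank one torsion free sheaves with $\chi=1$ on an integral curve
$C' \subset X$, which maps birationally to some $\cC_t$. Any two such
sheaves embed in one sufficiently positive line bundle on $C'$, with the
same colength $l$. As $\Hilb^l(C')$ is connected for every connected
projective scheme $C'$~\cite[Section~2]{Fog}, the fiber is connected. It
is also proper, so $b$ is constant on it.

Conversely, suppose that $b$ takes the same value on the fibers over
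$[C_1']$ and $[C_2']$. Then both curves are birational to the same
$\cC_t$. Take a line bundle with $\chi=1$ on their common normalization,
and let $E_1$, $E_2$ be its push-forwards to $C_1'$, $C_2'$. These points
of $N \subset \oJ \times \bA^{r+d}$ have the same image in $\oJ$ and the
same image in $W$. Hence $E_1=E_2$, and so $C_1'=C_2'$.
\end{proof}

Let $\og \in W$ be the point with $b^{-1}(\og)=\pi^{-1}(\gamma)$. For
$K \in D^b_c(T)$, define
\begin{align*}
\Phi(K)=\phi_w(K \boxtimes \IC(\bA^{r+d})), \quad
\epsilon(K)=\chi(\Phi(K)|_{\og}).
\end{align*}
The functor $\Phi$ is t-exact, and $\epsilon$ is additive and invariant
under duality.

\begin{lem}\label{lem:GV}
CY orientations at $\gamma$ exist, and for each of them
\begin{align*}
\chi(\pH^i(\dR\pi_{\ast}\phi_{\Sh})|_{\gamma})
=\epsilon(\pH^i(\dR\pi_{J\ast}\IC(\oJ))).
\end{align*}
\end{lem}
\begin{proof}
The relative tangent bundle of $J \to T$ is pulled back from the bundle
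on $T$ with fibers $H^1(\oO_{\cC_t})$. The general curve $\cC_t$ is
smooth, so $\oJ \setminus J$ has codimension at least two. Hence
$K_{\oJ}$ is trivial after shrinking $T$ (compare~\cite{Ari}), and its
pull-back to $N^{\red}$ is a CY orientation.

For any CY orientation, the local system $\lL$ in (\ref{phi:chart}) comes
from the square roots of an invertible function. This function is
constant on the compact connected fiber $\pi^{-1}(\gamma)$, so $\lL$ is
trivial on an analytic neighborhood of that fiber. Thus we may assume
that $\phi_{\Sh}=\phi_f\IC(\oJ \times \bA^{r+d})$. Compatibility of
vanishing cycles with proper push-forward and the t-exactness of $\Phi$
give
\begin{align*}
\pH^i(\dR b_{\ast}\phi_{\Sh})
\cong \Phi(\pH^i(\dR\pi_{J\ast}\IC(\oJ))).
\end{align*}

Let $Q \subset U \times W$ be the image of $(\pi, b)$. By
Lemma~\ref{lem:fibers}, its projections to $U$ and $W$ are proper and
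injective, hence finite. So the stalks
$\pH^i(\dR\pi_{\ast}\phi_{\Sh})|_{\gamma}$ and
$\pH^i(\dR b_{\ast}\phi_{\Sh})|_{\og}$ both equal the stalk of
$\pH^i(\dR(\pi, b)_{\ast}\phi_{\Sh})$ at $(\gamma, \og) \in Q$.
\end{proof}

\subsection{Stable pairs}
Let $P$ be the open subscheme of the moduli space of stable pairs
$(E, \sigma)$ on $X$ where $\chi(E)=n+1-g$ and $p_{\ast}E$ has cycle in
$H$. We now replace $T$ by a connected \'etale neighborhood of $0$ over
which the section $x$ exists, and pull back all the spaces over $T$. This
changes neither Behrend functions nor the values of $\epsilon$.

\begin{lem}\label{lem:pairs}
For $n<0$ the scheme $P$ is empty. For $n \ge 0$ we have
$P \cong \Crit(f^{[n]})$, and
\begin{align*}
P_{n+1-g, \gamma}^{\loc}=\epsilon(\dR\pi^{[n]}_{\ast}\IC(\cC^{[n]})).
\end{align*}
\end{lem}
\begin{proof}
Sections of $E$ are sections of $F=p_{\ast}E$. So $P$ parametrizes
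triples $(F, \sigma, \theta)$, where $(F, \sigma)$ is a point of
$\cC^{[n]}$ over $H$; in particular $n \ge 0$. Twisting $F$ by a line
bundle changes neither the possible maps $\theta$ nor the resulting cycle
on $X$. Hence, as schemes,
\begin{align}\label{P:pull}
P=\cC^{[n]} \times_{\oJ} N=(a_n \times \id)^{-1}\Crit(f),
\end{align}
and the pairs with cycle $\gamma$ form the fiber of $P \to W$ over $\og$.

The Abel map need not be smooth, but we claim that the map
\begin{align*}
\mu \colon \Pic^0(\cC/T) \times_T \cC^{[n]} \to \oJ, \quad
(L, Z) \mapsto L^{-1} \otimes a_n(Z)
\end{align*}
is smooth. The source parametrizes a point $G \in \oJ$, a line bundle
$L$, and a non-zero section $\sigma$, up to scalar, of
$F=G \otimes L((n-g)x)$. Suppose that the curve and $G$ have been lifted
across a small extension of Artin rings. We can lift $L$, and the
obstruction to lifting $\sigma$ then lies in $H^1(F)$, taken at the
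closed point $t$. Changing the lift of $L$ by $\xi \in H^1(\oO_{\cC_t})$
changes this obstruction by $\xi\sigma$. The map
$\sigma \colon H^1(\oO_{\cC_t}) \to H^1(F)$ is surjective, because the
cokernel of $\sigma$ has finite support. So the obstruction can be
removed, which proves the claim.

The projection $\pr_2$ from the source of $\mu$ to $\cC^{[n]}$ is also
smooth, and both maps are defined over $T$. Critical schemes commute with
smooth pull-back, so
\begin{align*}
(\mu \times \id)^{-1}\Crit(f)=(\pr_2 \times \id)^{-1}\Crit(f^{[n]}).
\end{align*}
Restricting to $L=\oO$ and using (\ref{P:pull}), we get
$P=\Crit(f^{[n]})$. Thus $P_{n+1-g, \gamma}^{\loc}$ is the Euler
characteristic of $\phi_{f^{[n]}}\IC(\cC^{[n]} \times \bA^{r+d})$ on the
fiber over $\og$. By proper push-forward to $W$, this is the stated
value of $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{intro:thm}}
Since $q/(1+q)^2=(q^{\frac12}+q^{-\frac12})^{-2}$, the definition
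(\ref{def:GV}) shows that Theorem~\ref{intro:thm} is equivalent to the
following statement.

\begin{thm}\label{thm:main}
CY orientations at $\gamma$ exist, and for each of them
\begin{align*}
\sum_{n \in \bZ}P_{n,\gamma}^{\loc}q^n
=\frac{q}{(1+q)^2}\sum_{i \in \bZ}
\chi(\pH^i(\dR\pi_{\ast}\phi_{\Sh})|_{\gamma})q^i.
\end{align*}
\end{thm}
\begin{proof}
Existence is part of Lemma~\ref{lem:GV}. Apply Theorem~\ref{thm:mac} to
$\epsilon$. Its left hand side is computed by Lemma~\ref{lem:pairs}, and
its right hand side by Lemma~\ref{lem:GV}.
\end{proof}

\begin{thebibliography}{BBDJS}

\bibitem[AIK]{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman,
\emph{Irreducibility of the compactified Jacobian}, Real and complex
singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard
scheme}, Adv. Math. \textbf{35} (1980).

\bibitem[Ari]{Ari} D.~Arinkin, \emph{Cohomology of line bundles on
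compactified Jacobians}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[Beh]{Beh} K.~Behrend, \emph{Donaldson-Thomas type invariants via
microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BBDJS]{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and
B.~Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of
vanishing cycles}, J. Singul. \textbf{11} (2015).

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi and D.~Joyce, \emph{A Darboux
theorem for derived schemes with shifted symplectic structure}, J. Amer.
Math. Soc. \textbf{32} (2019).

\bibitem[BD]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi-Yau
structures II: shifted Lagrangians in the moduli of objects}, Selecta
Math. \textbf{27} (2021).

\bibitem[Bri]{Bri} J.~Brian\c{c}on, \emph{Description de
$\mathrm{Hilb}^n\mathbb{C}\{x,y\}$}, Invent. Math. \textbf{41} (1977).

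\bibitem[BGS]{BGS} J.~Brian\c{c}on, M.~Granger and J.-P.~Speder,
\emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{14} (1981).

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory
and complex geometry}, Birkh\"auser, 1997.

\bibitem[Dim]{Dim} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem[Fog]{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem[GV]{GV} R.~Gopakumar and C.~Vafa, \emph{M-theory and topological
strings II}, arXiv:hep-th/9812127.

\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin,
\emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[HST]{HST} S.~Hosono, M.-H.~Saito and A.~Takahashi,
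\emph{Relative Lefschetz action and BPS state counting}, Int. Math. Res.
Not. (2001).

\bibitem[JT]{JT} Y.~Jiang and R.~P.~Thomas, \emph{Virtual signed Euler
characteristics}, J. Algebraic Geom. \textbf{26} (2017).

\bibitem[Joy]{Joy} D.~Joyce, \emph{A classical model for derived critical
loci}, J. Differential Geom. \textbf{101} (2015), arXiv:1304.4508.

\bibitem[KL]{KL} Y.-H.~Kiem and J.~Li, \emph{Categorification of
Donaldson-Thomas invariants via perverse sheaves}, arXiv:1212.6444.

\bibitem[Kin]{Kin} T.~Kinjo, \emph{Dimensional reduction in cohomological
Donaldson-Thomas theory}, Compos. Math. \textbf{158} (2022),
arXiv:2102.01568.

\bibitem[MT]{MT} D.~Maulik and Y.~Toda, \emph{Gopakumar-Vafa invariants
via vanishing cycles}, Invent. Math. \textbf{213} (2018),
arXiv:1610.07303.

\bibitem[MY]{MY} D.~Maulik and Z.~Yun, \emph{Macdonald formula for curves
with planar singularities}, J. Reine Angew. Math. \textbf{694} (2014),
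arXiv:1107.2175.

\bibitem[MS]{MS} L.~Migliorini and V.~Shende, \emph{A support theorem for
Hilbert schemes of planar curves}, J. Eur. Math. Soc. \textbf{15} (2013),
arXiv:1107.2355.

\bibitem[PT1]{PT1} R.~Pandharipande and R.~P.~Thomas, \emph{Curve
counting via stable pairs in the derived category}, Invent. Math.
\textbf{178} (2009).

\bibitem[PT2]{PT2} R.~Pandharipande and R.~P.~Thomas, \emph{Stable pairs
and BPS invariants}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi,
\emph{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117}
(2013).

\bibitem[Ren]{Ren} J.~V.~Rennemo, \emph{Homology of Hilbert schemes of
points on a locally planar curve}, J. Eur. Math. Soc. \textbf{20} (2018),
arXiv:1308.4104.

\bibitem[She]{She} V.~Shende, \emph{Hilbert schemes of points on a
locally planar curve and the Severi strata of its versal deformation},
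Compos. Math. \textbf{148} (2012), arXiv:1009.0914.

\bibitem[Zha]{Zha} L.~Zhao, \emph{The GV/PT correspondence for local del
Pezzo surfaces}, arXiv:2609.17244.

\end{thebibliography}

\end{document}
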